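\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\spnewtheorem{mytheorem}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{mylemma}[mytheorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{myproposition}[mytheorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{mycorollary}[mytheorem]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{mydefinition}[mytheorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{myexample}[mytheorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\fin}[1]{\llparenthesis #1 \rrparenthesis}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\wpre}{\mathrm{wp}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Th}{\mathcal{T}}

\title{Completeness of Dependent Refinement Type Systems, at All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
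\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dependent refinement type systems are known to be sound for semantics given by liftings of monads.
We prove the converse for a call-by-push-value language with recursion and refinements in first-order arithmetic: a typing or subtyping judgement for computations, of any order, is derivable if and only if it is valid for every monad on cpos and every admissible lifting.
Besides quantifiers over ghost integers, the system needs one new ingredient: subtyping may assume that all run-time integers lie below a ghost bound.
We show that this assumption is sound and cannot be dropped.
We also obtain principal types, an exact description of what is derivable over any extension of Peano arithmetic, and a quantitative version that is complete for upper bounds on expected costs of higher-order probabilistic programs.
\end{abstract}

\section{Introduction}
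Dependent refinement types~\cite{flanagan,rondon} attach formulas to the types of a functional language, so that a type can state a precondition and a postcondition.
Their appeal is that type checking reduces to first-order implications, even when the program and its specification are higher-order.
Kura~\cite{kura21} gave a general semantics for such systems.
A type denotes a predicate on the denotation of its underlying type, effects are handled by a lifting of a monad, and every well-typed term preserves the predicates.

This paper is about the converse question: ``If a program satisfies a refinement type in every model, does it have that type?''
As in Cook's theorem for Hoare logic~\cite{cook}, true statements of arithmetic may be used freely.
For the usual systems the answer is no~\cite{utk}.
The established remedy is to let formulas refer to G\"odel codes of closures~\cite{utk,ust}.
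It is tied to one operational semantics, and it does not reach the functions that an environment can supply in a denotational model, most of which have no code.

We show that the answer is yes for models over cpos, after two additions to the type system.
The first is familiar: types may quantify over ghost integers.
The second appears to be new.
We reserve a ghost variable $\omega$, and when we check $\{ v \mid p \} <: \{ v \mid q \}$ we may assume $v \le \omega$.
That is, a derivation may pretend that there is a largest run-time integer, provided that its conclusion does not mention this integer.

As an example, let $f$ be a function that does not fail on any generator with bounded outputs, and let $x$ be a generator of arbitrary numbers.
\begin{equation}\label{eq:example}
 f : U\big(\forall n.\ U F \{ v \mid v \le n \} \to F 1\big),\ \ x : U F \{ v \mid \top \} \ \ \vdash\ \ (\kw{force}\ f)\, x : F 1
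\end{equation}
This judgement is valid, because a failing run would draw only finitely many numbers from $x$.
Ordinary rules cannot derive it, since there is no bound with which to instantiate $n$.
Our system derives it by taking $n = \omega$.
The main theorem says that this one use of continuity accounts for all the others, at every order.

The proof does not encode closures.
Once integers are bounded by $\omega$, each type of the continuation model becomes a finite poset, whose elements can be passed around as ghosts.
For each simple type we define one refinement type $G(d)$ that means ``below the element $d$''.
We then show inside the type system, uniformly in $\omega$, that every type has a normal form built from $G$, and that every term has the type $G$ of its finite denotation.
What remains of a judgement is one sentence of arithmetic, and a logical relation shows that this sentence is true if the judgement is valid.

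The paper makes the following contributions.
\begin{itemize}
\item We prove that derivability coincides with validity in all models, in the continuation model, and in a sequence of finite models (Theorem~\ref{thm:main}).
This covers open terms and subtyping, with no restriction on orders or on the position of quantifiers.
We also give two completeness theorems for a single fixed effect (\S\ref{sec:single}).
\item We remove the oracle for arithmetic. Over any theory $\Th \supseteq \PA$, a judgement is derivable exactly when $\Th$ proves a sentence computed from it (Theorem~\ref{thm:vc}).
Closed computations have computable principal types.
\item We extend completeness to truth values in a continuous lattice (Theorem~\ref{thm:quant}).
In particular, every true arithmetical upper bound on the expected cost of a higher-order program with probabilistic choice has a derivation with first-order refinements.
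\end{itemize}
Throughout, the underlying language is simply typed, and specifications are of the partial correctness kind, in that a diverging program satisfies them.

\section{Preliminaries}\label{sec:prelim}
We fix the underlying language, its models, and the predicate logic.

\subsection{Underlying Type System}
We use call-by-push-value~\cite{levy} with recursion, which is the simply typed fragment of the language in~\cite{kura21}.
\begin{align*}
 \sigma, \tau &::= \nat \mid 1 \mid \sigma \times \tau \mid \sigma + \tau \mid U \kappa
 \qquad\qquad \kappa ::= F \sigma \mid \sigma \to \kappa \\
 V, W &::= x \mid * \mid \langle V, W \rangle \mid \kw{inl}\ V \mid \kw{inr}\ V \mid \kw{thunk}\ M \\
 M &::= \kw{return}\ V \mid M\ \kw{to}\ x\ \kw{in}\ M' \mid \kw{force}\ V \mid \lambda x. M \mid M\, V \mid \mu x. M \\
 &\qquad \mid \kw{pm}\ V\ \kw{as}\ \langle x, y \rangle\ \kw{in}\ M \mid \kw{case}\ V\ \kw{of}\ (\kw{inl}\ x \mapsto M, \kw{inr}\ y \mapsto M')
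\end{align*}
Terms carry simple type annotations, which we omit.
We write $\xi$ for a simple type and $E$ for a term of either kind.
A value type is \emph{ground} if it does not contain $U$.

There are no constants.
Since our theorems hold for open terms, numerals, arithmetic and effectful operations can be treated as variables in the context.
We give their types in \S\ref{sec:single}.

\subsection{Models}
A \emph{cpo} is a poset with suprema of increasing sequences, and $X \Rightarrow Y$ is the cpo of continuous maps.
A subset of a cpo with a least element $\bot$ is \emph{admissible} if it contains $\bot$ and is closed under these suprema.
For a strong monad $T$ on cpos, the Kleisli extension $f^\dagger : TX \to TY$ depends continuously on $f : X \to TY$.

\begin{mydefinition}[model]
A \emph{model} is a strong monad $T$ on cpos such that every $TX$ has a least element, together with an admissible subset $\dot{T} Q \subseteq TX$ for every subset $Q \subseteq X$, such that
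\begin{equation}\label{eq:lifting}
 \eta(Q) \subseteq \dot{T} Q, \qquad f(Q) \subseteq \dot{T} Q' \ \text{ implies }\ f^\dagger(\dot{T} Q) \subseteq \dot{T} Q' .
\end{equation}
\end{mydefinition}

We interpret $\nat$ by the discrete cpo $\mathbb{N}$ and $1, \times, +$ as usual, and we put $\sem{U\kappa} = \sem{\kappa}$, $\sem{F\sigma} = T\sem{\sigma}$ and $\sem{\sigma \to \kappa} = \sem{\sigma} \Rightarrow \sem{\kappa}$.
Terms denote continuous maps in the standard way.
In particular, $\mu x. M$ (where $x : U\kappa$ and $M : \kappa$) denotes a least fixed point, and at the type $\tau_1 \to \dots \to \tau_n \to F\tau$ we have
\[ \sem{M\ \kw{to}\ x\ \kw{in}\ M'}(\gamma)(\bar{y}) = \big(\lambda a.\, \sem{M'}(\gamma, a)(\bar{y})\big)^\dagger (\sem{M}(\gamma)). \]

Many liftings come from weakest preconditions~\cite{aguirre}.
Let $\two = \{ 0 < 1 \}$, where $1$ means that the specification is violated.
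We write $\chi_Z$ for the characteristic function of a set $Z$.

\begin{mydefinition}[wp-model]
A model is a \emph{wp-model} if there are continuous maps $\wpre : TX \times (X \Rightarrow \two) \to \two$ with
\[ \wpre(\bot, k) = 0, \quad \wpre(\eta x, k) = k(x), \quad \wpre(f^\dagger m, k) = \wpre(m, \lambda x. \wpre(f x, k)) \]
such that $\dot{T} Q = \{ m \mid \wpre(m, k) = 0 \text{ for every $k$ that vanishes on $Q$} \}$.
\end{mydefinition}
The three equations ensure that this set is admissible and satisfies~\eqref{eq:lifting}.

\begin{myexample}
The \emph{continuation model} is given by $KX = (X \Rightarrow \two) \Rightarrow \two$ and $\wpre(m, k) = m(k)$.
It contains failure, demonic choice and angelic choice.
\end{myexample}

\begin{myexample}\label{ex:hoare}
Call a subset \emph{closed} if it is a down-set closed under suprema of increasing sequences.
In the \emph{nondeterministic model}, $TX$ is the complete lattice of closed subsets of $X$ with a new top element $\mathsf{fail}$.
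We put $\eta x = {\downarrow} x$, $f^\dagger(S) = \sup_{x \in S} f(x)$ and $\wpre(S, k) = \sup_{x \in S} k(x)$, while $f^\dagger(\mathsf{fail}) = \mathsf{fail}$ and $\wpre(\mathsf{fail}, k) = 1$.
For closed $Q$, the set $\dot{T} Q$ consists of the closed subsets of $Q$.
\end{myexample}

\subsection{Predicate Logic}
Formulas $p, q, \Phi$ and terms $t$ are those of first-order arithmetic.
Their variables are called \emph{ghosts}.
One ghost, $\omega$, is never bound.
Terms may use the operator $\min g. p$, which denotes the least witness of $p$, or $0$ if there is none.
This operator can be eliminated in Peano arithmetic ($\PA$), and it provides a term for every definable function.

We code hereditarily finite sets, and hence tuples, finite posets and finite maps, by numbers.
With Ackermann's coding, $\PA$ proves all axioms of ZF except infinity~\cite{kaye}.
So we use finite set theory freely in formulas, including separation by arbitrary formulas.

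Given a theory $\Th \supseteq \PA$, we write $\Phi \Vdash p$ if $\Th$ proves that $\Phi$ implies $p$.
In \S\ref{sec:finite} the theory is arbitrary.
Everywhere else it is the set of true sentences of arithmetic.

\section{Refinement Type System}\label{sec:system}
\subsection{Syntax}
Refinement types are defined as follows.
\begin{align*}
 A, B &::= \{ v \mid p \} \bigm| 1 \bigm| A \times B \bigm| A + B \bigm| U C \bigm| \exists g[p]. A \\
 C &::= F A \bigm| A \to C \bigm| \forall g[p]. C
\end{align*}
The type $\{ v \mid p \}$ refines $\nat$, and $\nat(t)$ abbreviates $\{ v \mid v = t \}$.
The quantifiers range over the numbers $g$ that satisfy the guard $p$, and they do not change the underlying type.
We omit the guard $\top$, and write $D$ for a type of either kind.

Dependency is expressed through ghosts, as in~\cite{xi}.
The dependent product over $\{ g \mid p \}$ is $\forall g[p]. (\nat(g) \to C)$, the dependent sum is $\exists g[p]. (\nat(g) \times A)$, and the refined unit type is $\exists g[p]. 1$ with $g$ fresh.
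A type is \emph{plain} if its quantifiers occur only in these three forms.
The plain types are the types of~\cite{kura21} over the base type $\nat$ whose formulas are arithmetical.

The judgements are $\Phi \vdash D <: D'$, where $D$ and $D'$ have the same underlying type, and $\Phi \mid \Gamma \vdash E : D$, where $\Gamma$ assigns value types to variables.
The rules are in Fig.~\ref{fig:sub} and Fig.~\ref{fig:typing}.
Only \textsc{Base} mentions $\omega$.
We write $\Phi \vdash D \equiv D'$ for subtyping in both directions.
The left and right rules imply that both quantifiers are monotone, so $\equiv$ is a congruence.

\begin{figure}[t]
\begin{mathpar}
\inferrule*[right=Base]{\Phi \land v \le \omega \land p \Vdash q}{\Phi \vdash \{ v \mid p \} <: \{ v \mid q \}}
\and
\inferrule*[right=Self]{ }{\Phi \vdash \{ g \mid p \} <: \exists g[p]. \nat(g)}
\\
\inferrule*[right=$\exists$L]{\Phi \land p \vdash A <: B}{\Phi \vdash \exists g[p]. A <: B}
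\and
\inferrule*[right=$\exists$R]{\Phi \Vdash p[t/g]}{\Phi \vdash A[t/g] <: \exists g[p]. A}
\\
\inferrule*[right=$\forall$L]{\Phi \Vdash p[t/g]}{\Phi \vdash \forall g[p]. C <: C[t/g]}
\and
\inferrule*[right=$\forall$R]{\Phi \land p \vdash C <: C'}{\Phi \vdash C <: \forall g[p]. C'}
\end{mathpar}
Distributivity axioms, under any $\Phi$:
\begin{gather*}
(\exists g[p]. A) \times B <: \exists g[p]. (A \times B) \qquad
A \times \exists g[p]. B <: \exists g[p]. (A \times B) \\
(\exists g[p]. A) + (\exists g[p]. B) <: \exists g[p]. (A + B) \\
\forall g[p]. (A \to C) <: A \to \forall g[p]. C \qquad
\forall g[p]. (A \to C) <: (\exists g[p]. A) \to C
\end{gather*}
\caption{Subtyping rules. The ghosts $v$ and $g$ must not be free in the conclusion. In addition, $<:$ is reflexive and transitive, and $\times, +, U, F, \to$ are covariant, except that $\to$ is contravariant in its domain.}
\label{fig:sub}
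\end{figure}

\begin{figure}[t]
\begin{mathpar}
\inferrule{(x : A) \in \Gamma}{\Gamma \vdash x : A}
\and \inferrule{ }{\Gamma \vdash * : 1}
\and \inferrule{\Gamma \vdash V : A \\ \Gamma \vdash W : B}{\Gamma \vdash \langle V, W \rangle : A \times B}
\and \inferrule{\Gamma \vdash V : A}{\Gamma \vdash \kw{inl}\ V : A + B}
\and \inferrule{\Gamma \vdash V : B}{\Gamma \vdash \kw{inr}\ V : A + B}
\and \inferrule{\Gamma \vdash M : C}{\Gamma \vdash \kw{thunk}\ M : U C}
\and \inferrule{\Gamma \vdash V : U C}{\Gamma \vdash \kw{force}\ V : C}
\and \inferrule{\Gamma \vdash V : A}{\Gamma \vdash \kw{return}\ V : F A}
\and \inferrule{\Gamma \vdash M : F A \\ \Gamma, x : A \vdash M' : C}{\Gamma \vdash M\ \kw{to}\ x\ \kw{in}\ M' : C}
\and \inferrule{\Gamma, x : A \vdash M : C}{\Gamma \vdash \lambda x. M : A \to C}
\and \inferrule{\Gamma \vdash M : A \to C \\ \Gamma \vdash V : A}{\Gamma \vdash M\, V : C}
\and \inferrule{\Gamma, x : U C \vdash M : C}{\Gamma \vdash \mu x. M : C}
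\and \inferrule{\Gamma \vdash V : A \times B \\ \Gamma, x : A, y : B \vdash M : C}{\Gamma \vdash \kw{pm}\ V\ \kw{as}\ \langle x, y \rangle\ \kw{in}\ M : C}
\and \inferrule{\Gamma \vdash V : A + B \\ \Gamma, x : A \vdash M : C \\ \Gamma, y : B \vdash M' : C}{\Gamma \vdash \kw{case}\ V\ \kw{of}\ (\kw{inl}\ x \mapsto M, \kw{inr}\ y \mapsto M') : C}
\and \inferrule*[right=Sub]{\Phi \vdash \Gamma <: \Gamma' \\ \Phi \mid \Gamma' \vdash E : D' \\ \Phi \vdash D' <: D}{\Phi \mid \Gamma \vdash E : D}
\and \inferrule*[right=$\forall$I]{\Phi \land p \mid \Gamma \vdash M : C}{\Phi \mid \Gamma \vdash M : \forall g[p]. C}
\and \inferrule*[right=$\exists$E]{\Phi \land p \mid \Gamma, x : A \vdash E : D}{\Phi \mid \Gamma, x : \exists g[p]. A \vdash E : D}
\end{mathpar}
\caption{Typing rules. We omit $\Phi$ in the rules for term formers, where it does not change. Contexts are unordered, $\Gamma <: \Gamma'$ is pointwise, and $g$ must not be free in the conclusion.}
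\label{fig:typing}
\end{figure}

\subsection{Semantics}
Fix a model and a valuation $\theta$ of the ghosts in $\mathbb{N}$.
A refinement $D$ of $\xi$ denotes a subset $\sem{D}_\theta \subseteq \sem{\xi}$.
The formers $1, \times, +$ act on subsets in the obvious way, and the other clauses are as follows.
\begin{align*}
 \sem{\{ v \mid p \}}_\theta &= \{ n \mid \theta[v \mapsto n] \models p \} &
 \sem{U C}_\theta &= \sem{C}_\theta \\
 \sem{A \to C}_\theta &= \{ h \mid h(\sem{A}_\theta) \subseteq \sem{C}_\theta \} &
 \sem{F A}_\theta &= \dot{T} \sem{A}_\theta \\
 \sem{\exists g[p]. A}_\theta &= \textstyle\bigcup_{\theta[g \mapsto n] \models p} \sem{A}_{\theta[g \mapsto n]} &
 \sem{\forall g[p]. C}_\theta &= \textstyle\bigcap_{\theta[g \mapsto n] \models p} \sem{C}_{\theta[g \mapsto n]}
\end{align*}
On plain types this is the interpretation that the construction of~\cite{kura21} gives for the simple fibration and the fibration of arbitrary subsets over cpos, with $\dot{T}$ applied at each index.
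By induction, every $\sem{C}_\theta$ is admissible.

\begin{mydefinition}
A \emph{specification} is a judgement $\Phi \mid \Gamma \vdash M : C$ or $\Phi \vdash C <: C'$ in which $\omega$ does not occur.
It is \emph{valid} in a model if for every $\theta \models \Phi$ we have $\sem{M}(\sem{\Gamma}_\theta) \subseteq \sem{C}_\theta$, or $\sem{C}_\theta \subseteq \sem{C'}_\theta$, respectively.
\end{mydefinition}
A value $V$ is specified through $\kw{return}\ V$.
The derivation of a specification may of course mention $\omega$.

\subsection{Soundness}
The rule \textsc{Base} does not express an inclusion of subsets.
We justify it by reading each use as a run-time check that diverges on numbers above $\omega$.
The checks disappear in the limit.

A \emph{partial map} from $X$ to $Y$ is a continuous map from $X$ to $Y$ extended by a new least element ``undefined''.
It \emph{maps $P$ into $Q$} if all its defined values on $P$ lie in $Q$.
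An \emph{approximation} of a continuous $f : X \to Y$ is an increasing sequence $(f_N)_{N \in \mathbb{N}}$ of partial maps with supremum $f$.
When $Y$ interprets a computation type, we replace ``undefined'' by $\bot$.
This is harmless because $\bot \in \sem{C}_\theta$.

\begin{mylemma}\label{lem:approx}
If $\Phi \mid \Gamma \vdash E : D$ is derivable, then $\sem{E}$ has an approximation $(f_N)$ such that $f_{\theta(\omega)}$ maps $\sem{\Gamma}_\theta$ into $\sem{D}_\theta$ for every $\theta \models \Phi$.
If $\Phi \vdash D <: D'$ is derivable, then the identity has an approximation such that $f_{\theta(\omega)}$ maps $\sem{D}_\theta$ into $\sem{D'}_\theta$ for every $\theta \models \Phi$.
\end{mylemma}
\begin{proof}
By induction on derivations.
For \textsc{Base}, let $f_N(n) = n$ if $n \le N$, and leave it undefined otherwise.
Reflexivity, \textsc{Self}, $\exists$R, $\forall$L and distributivity are inclusions, so we take the constant sequence.
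For $\exists$L, $\forall$R, $\forall$I and $\exists$E we keep the sequence of the premise.
This works because the sequence does not depend on $\theta$ and $g$ is not $\omega$.
For transitivity and \textsc{Sub} we compose.
For the congruence rules of $\times$, $+$, $U$, $F$ and $\to$ we take, respectively,
\[ f_N \times f'_N, \qquad f_N + f'_N, \qquad f_N, \qquad (\eta \circ f_N)^\dagger, \qquad h \mapsto f'_N \circ h \circ f_N . \]

For a term former, take the clause that defines $\sem{E}$ and replace the denotation of each immediate subterm by its $N$-th approximation.
The result is undefined if an immediate value subterm is undefined.
All these constructions are continuous in the given maps, so they yield approximations.

They also respect the subsets.
For $F$ and $\kw{return}$ this is~\eqref{eq:lifting}, and for $\mu$ it is admissibility.
For $\kw{to}$ we need that sequencing an element of $\dot{T} Q$ with a function that maps $Q$ into $\sem{C}_\theta$ gives an element of $\sem{C}_\theta$.
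This follows by induction on $C$: it is~\eqref{eq:lifting} for $F$, and it is preserved by $\to$ and by intersections.
The other cases are immediate.
\qed
\end{proof}

\begin{mytheorem}[Soundness]\label{thm:sound}
A derivable specification is valid in every model.
\end{mytheorem}
\begin{proof}
Let $\theta \models \Phi$ and $\gamma \in \sem{\Gamma}_\theta$.
Since $\omega$ does not occur, Lemma~\ref{lem:approx} applied to $\theta[\omega \mapsto N]$ gives $f_N(\gamma) \in \sem{C}_\theta$ for every $N$.
By admissibility, $\sem{M}(\gamma) = \sup_N f_N(\gamma) \in \sem{C}_\theta$.
The same argument applies to subtyping.
\qed
\end{proof}

\section{Derivability and Finite Models}\label{sec:finite}
This section determines which judgements are derivable over an arbitrary theory $\Th \supseteq \PA$.
Inductions on types and terms take place in the metatheory.
Each case uses only elementary facts about finite posets, which $\PA$ proves.

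\subsection{Finite Models}
The \emph{$N$-th finite model} is the continuation model with $\nat$ reinterpreted as $\{ 0, \dots, N \}$.
We write $\fin{-}$ for interpretation in it, and we always take $N$ to be the value of $\omega$.
Thus each $\fin{\xi}$ is a finite poset, and
\[ \fin{F\sigma} = (\fin{\sigma} \Rightarrow \two) \Rightarrow \two, \qquad \fin{\sigma \to \kappa} = \fin{\sigma} \Rightarrow \fin{\kappa} \]
are lattices of monotone maps, with pointwise meets and joins.
A refinement $D$ of $\xi$ denotes a subset $\fin{D} \subseteq \fin{\xi}$ by the clauses of \S\ref{sec:system}, starting from $\fin{\{ v \mid p \}} = \{ v \le \omega \mid p \}$.
Ghosts still range over all numbers.

By induction, each $\fin{D}$ is a down-set, and each $\fin{C}$ is closed under finite joins.
Hence $\fin{C}$ is the set of elements below its greatest element $\max \fin{C}$.
There are terms of arithmetic for $\fin{\xi}$, $\fin{D}$ and $\fin{E}(\bar{d})$, computable from $\xi$, $D$ and $E$.
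We use the same notation for these terms.

\begin{mydefinition}[verification condition]
For a judgement $J$, the sentence $\VC(J)$ is the universal closure of
\begin{align*}
 &\Phi \Rightarrow \forall \bar{d} \in \fin{\Gamma}.\ \fin{E}(\bar{d}) \in \fin{D} && \text{if $J$ is } \Phi \mid \Gamma \vdash E : D, \\
 &\Phi \Rightarrow \fin{D} \subseteq \fin{D'} && \text{if $J$ is } \Phi \vdash D <: D'.
\end{align*}
It says that $J$ holds in every finite model.
\end{mydefinition}

\begin{mylemma}\label{lem:finsound}
If $J$ is derivable over $\Th$, then $\Th$ proves $\VC(J)$.
\end{mylemma}
\begin{proof}
In a finite model \textsc{Base} is an inclusion, since every element of $\fin{\nat}$ is at most $\omega$.
So the proof of Lemma~\ref{lem:approx} goes through with constant sequences.
For each instance of a rule it is an argument about finite sets.
In the case of $\mu$, it is an induction on the finitely many iterations that reach the least fixed point.
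Hence $\PA$ proves the verification condition of the conclusion from those of the premises and the universal closure of the side condition.
\qed
\end{proof}

\subsection{Generic Types}
\begin{mydefinition}[generic type]
For a simple type $\xi$ and a term $d$, we define a refinement $G_\xi(d)$ of $\xi$.
For a term $S$, we write $\hat{G}_\sigma(S)$ for $\exists d[d \in S]. G_\sigma(d)$.
\begin{align*}
 G_\nat(d) &= \nat(d) \qquad\qquad G_1(d) = 1 \qquad\qquad G_{U\kappa}(c) = U G_\kappa(c) \\
 G_{\sigma \times \tau}(d) &= G_\sigma(\mathrm{fst}\, d) \times G_\tau(\mathrm{snd}\, d) \\
 G_{\sigma + \tau}(d) &= \big(\exists a[d = \mathrm{inl}\, a]. G_\sigma(a)\big) + \big(\exists b[d = \mathrm{inr}\, b]. G_\tau(b)\big) \\
 G_{\sigma \to \kappa}(c) &= \forall d[d \in \fin{\sigma}].\ G_\sigma(d) \to G_\kappa(c(d)) \\
 G_{F\sigma}(c) &= \forall k[k \in (\fin{\sigma} \Rightarrow \two) \land c(k) = 0].\ F\, \hat{G}_\sigma(k^{-1}(0))
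\end{align*}
\end{mydefinition}
The last clause lists all the postconditions that $c$ satisfies.
We drop subscripts, and we write $G^l(d) + G^r(d)$ for $G_{\sigma + \tau}(d)$.

The lemmas below hold for every $\Phi$.
In proofs we leave $\Phi$ implicit, and ``assume $p$'' means that a quantifier rule adds $p$ to it.
We often use that $d \in S$ gives $G(d) <: \hat{G}(S)$ by $\exists$R, and hence that $S \subseteq S'$ gives $\hat{G}(S) <: \hat{G}(S')$ by $\exists$L.

\begin{mylemma}\label{lem:mono}
If $\Phi \Vdash d, d' \in \fin{\xi} \land d \le d'$, then $\Phi \vdash G(d) <: G(d')$.
\end{mylemma}
\begin{proof}
By induction on $\xi$.
For $\nat$ we have $d = d'$ and use \textsc{Base}.
The cases $1$, $\times$ and $U$ follow by reflexivity and congruence.
For a sum, assume $d = \mathrm{inl}\, a$.
Then $d' = \mathrm{inl}\, a'$ for a term $a' \ge a$, so $G(a) <: G(a') <: G^l(d')$.
Thus $G^l(d) <: G^l(d')$, and likewise for $G^r$.
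For $\to$, apply $\forall$R, then $\forall$L with the same argument, and then the induction hypothesis.
For $F$, apply $\forall$R and $\forall$L, noting that $d'(k) = 0$ implies $d(k) = 0$.
\qed
\end{proof}
From now on we silently replace arguments of $G$ by provably equal terms.

\begin{mylemma}\label{lem:meet}
Let $\Phi \land p \Vdash c \in \fin{\kappa}$, where $g$ may occur in $p$ and $c$ but is not free in $\Phi$.
Let $c^*$ be the meet in $\fin{\kappa}$ of the values of $c$ at all $g$ that satisfy $p$.
Then $\Phi \vdash \forall g[p]. G(c) \equiv G(c^*)$.
\end{mylemma}
\begin{proof}
From right to left, use $\forall$R and Lemma~\ref{lem:mono}.
From left to right, we use induction on $\kappa$ and start with $\forall$R.

For $F\sigma$, assume $c^*(k) = 0$.
As meets are pointwise, some $g$ satisfies $p \land c(k) = 0$.
Apply $\forall$L with the least such $g$, and then with $k$.

For $\sigma \to \kappa'$, assume $d \in \fin{\sigma}$.
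By $\forall$L, distributivity and the induction hypothesis,
\begin{align*}
 \forall g[p]. G(c) &<: \forall g[p]. \big(G(d) \to G(c(d))\big) \\
 &<: G(d) \to \forall g[p]. G(c(d)) \ <:\ G(d) \to G(c^*(d)). \tag*{\qed}
\end{align*}
\end{proof}

The next lemma shows that a type is determined, up to $\equiv$, by its finite interpretation.
Its first case is the only place in this subsection where we use the hypothesis $v \le \omega$.

\begin{mylemma}[normal form]\label{lem:normal}
We have $\Phi \vdash A \equiv \hat{G}(\fin{A})$ and $\Phi \vdash C \equiv G(\max \fin{C})$.
Consequently, $\Phi \Vdash d \in \fin{D}$ implies $\Phi \vdash G(d) <: D$.
\end{mylemma}
\begin{proof}
The second claim follows from the first by $\exists$R or Lemma~\ref{lem:mono}.
We prove the first by induction on types.
By congruence, we may replace the immediate components $A$, $B$, $C$ of the type by $\hat{G}(S)$, $\hat{G}(S')$, $G(c_0)$, where $S = \fin{A}$, $S' = \fin{B}$ and $c_0 = \max \fin{C}$.

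\emph{Case $\{ v \mid p \}$.}
Let $Z = \{ v \le \omega \mid p \}$.
Then $\{ v \mid p \} <: \{ v \mid v \in Z \} <: \hat{G}(Z)$ by \textsc{Base} and \textsc{Self}.
The converse holds by $\exists$L and \textsc{Base}.

\emph{Case $1$.} By $\exists$R and $\exists$L.

\emph{Case $A \times B$.}
By distributivity and $\exists$L, the claim $\hat{G}(S) \times \hat{G}(S') <: \hat{G}(S \times S')$ reduces to $G(a) \times G(b) <: \hat{G}(S \times S')$ for $a \in S$ and $b \in S'$.
This is $\exists$R with the pair $(a, b)$.
For the converse, use $\exists$L and then $\exists$R in each component.

\emph{Case $A + B$.}
For $a \in S$ we have $G(a) <: G^l(\mathrm{inl}\, a)$.
Hence $\hat{G}(S) <: \exists d[d \in S + S']. G^l(d)$, and likewise for $S'$ and $G^r$.
Distributivity gives $\hat{G}(S) + \hat{G}(S') <: \hat{G}(S + S')$.
Conversely, assume $d \in S + S'$.
Then $d = \mathrm{inl}\, a$ implies $a \in S$, so $G^l(d) <: \hat{G}(S)$, and likewise $G^r(d) <: \hat{G}(S')$.

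\emph{Case $UC$.}
We have $U G(c_0) <: \hat{G}(\fin{C})$ by $\exists$R.
The converse holds by $\exists$L and Lemma~\ref{lem:mono}.

\emph{Case $\exists g[p]. A$.}
Let $Z = \fin{\exists g[p]. A}$, the union of the sets $S$.
We have $\exists g[p]. \hat{G}(S) <: \hat{G}(Z)$ by $\exists$L.
Conversely, assume $d \in Z$, and apply $\exists$R with $d$ and with the least $g$ such that $p \land d \in S$.

\emph{Case $FA$.}
The greatest element $c$ of $\fin{FA}$ has $c(k) = 0$ exactly when $S \subseteq k^{-1}(0)$.
So $F \hat{G}(S) <: G(c)$ by $\forall$R.
Since $S$ is a down-set, there is a monotone $k$ with $k^{-1}(0) = S$.
The converse is $\forall$L with this $k$.

\emph{Case $A \to C$.}
The greatest element $c$ of $\fin{A \to C}$ sends $d \in S$ to $c_0$ and every other $d$ to the top element.
This map is monotone because $S$ is a down-set.
By $\forall$R, $\forall$L and distributivity,
\[ G(c) <: \forall d[d \in S]. (G(d) \to G(c_0)) <: \hat{G}(S) \to G(c_0). \]
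For the converse, use $\forall$R to assume $d \in \fin{\sigma}$, and let $g$ be fresh.
By $\forall$R, distributivity and Lemma~\ref{lem:meet},
\begin{align*}
 \hat{G}(S) \to G(c_0) &<: \forall g[d \in S]. (G(d) \to G(c_0)) \\
 &<: G(d) \to \forall g[d \in S]. G(c_0) \ <:\ G(d) \to G(c(d)).
\end{align*}
In the last step the meet is taken over $\{ c_0 \}$ if $d \in S$, and over $\emptyset$ otherwise.

\emph{Case $\forall g[p]. C$.}
The element $\max \fin{\forall g[p]. C}$ is the meet of the elements $c_0$, so Lemma~\ref{lem:meet} applies.
\qed
\end{proof}

\begin{mylemma}[generic typing]\label{lem:generic}
Let $x_1 : \sigma_1, \dots, x_m : \sigma_m \vdash E : \xi$ be simply typed, and let $\Phi \Vdash d_i \in \fin{\sigma_i}$ for each $i$.
Then
\[ \Phi \mid x_1 : G(d_1), \dots, x_m : G(d_m) \vdash E : G(\fin{E}(\bar{d})). \]
\end{mylemma}
\begin{proof}
By induction on $E$. Put $c = \fin{E}(\bar{d})$.
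Variables, $*$, pairs, $\kw{pm}$, $\kw{thunk}$ and $\kw{force}$ follow directly from their rules.

For $\kw{inl}\ V$, put $a = \fin{V}(\bar{d})$ and use $G(a) <: G^l(c)$. The case $\kw{inr}\ V$ is symmetric.
For $\kw{case}$, the scrutinee has type $G^l(d) + G^r(d)$, where $d = \fin{V}(\bar{d})$.
In the first branch, $\exists$E lets us assume $d = \mathrm{inl}\, a$ and $x : G(a)$.
The branch then has type $G(\fin{M}(\bar{d}, a))$, and $\fin{M}(\bar{d}, a) = c$.
The second branch is symmetric.

For $\lambda x. M$, use $\forall$I and the induction hypothesis.
For $M\, V$, use $\forall$L with $\fin{V}(\bar{d})$.
For $\mu x. M$, we have $\fin{M}(\bar{d}, c) = c$.
So the induction hypothesis gives $M : G(c)$ under $x : U G(c)$, and the rule for $\mu$ applies.
For $\kw{return}\ V$, use $\forall$I to assume $c(k) = 0$.
This means $\fin{V}(\bar{d}) \in k^{-1}(0)$, so $V : \hat{G}(k^{-1}(0))$.

Finally, let $E$ be $M\ \kw{to}\ x\ \kw{in}\ M'$, of type $\kappa = \tau_1 \to \dots \to \tau_n \to F\tau$.
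For fresh ghosts $\bar{a}$ and $k$, put
\[ C = G(a_1) \to \dots \to G(a_n) \to F \hat{G}(k^{-1}(0)). \]
Prefixing $C$ with the $n + 1$ guarded quantifiers of $G_\kappa(c)$ gives a subtype of $G_\kappa(c)$, by distributivity.
So by $\forall$I it suffices to derive $E : C$, assuming that $a_i \in \fin{\tau_i}$, that $k \in (\fin{\tau} \Rightarrow \two)$, and that $c(\bar{a})(k) = 0$.
Define a monotone map $k'$ by $k'(b) = \fin{M'}(\bar{d}, b)(\bar{a})(k)$.
Then $\fin{M}(\bar{d})(k') = c(\bar{a})(k) = 0$, so the induction hypothesis and $\forall$L give $M : F \hat{G}(k'^{-1}(0))$.
To type $M'$, use $\exists$E to assume $b \in k'^{-1}(0)$ and $x : G(b)$.
The induction hypothesis gives $M' : G(\fin{M'}(\bar{d}, b))$.
This is a subtype of $C$ by $\forall$L with $\bar{a}$ and $k$, because $k'(b) = 0$.
Hence $E : C$.
\qed
\end{proof}

\begin{mytheorem}\label{thm:vc}
For every theory $\Th \supseteq \PA$, a judgement $J$ is derivable over $\Th$ if and only if $\Th$ proves $\VC(J)$.
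\end{mytheorem}
\begin{proof}
One direction is Lemma~\ref{lem:finsound}.
Suppose that $\Th$ proves $\VC(J)$, where $J$ is $\Phi \mid \bar{x} : \bar{A} \vdash E : D$.
By Lemma~\ref{lem:normal}, \textsc{Sub} and $\exists$E, we may assume $d_i \in \fin{A_i}$ and $x_i : G(d_i)$ for fresh ghosts $d_i$.
Lemma~\ref{lem:generic} gives $E : G(\fin{E}(\bar{d}))$.
By $\VC(J)$ we have $\fin{E}(\bar{d}) \in \fin{D}$, so $E : D$ by Lemma~\ref{lem:normal}.
If $J$ is a subtyping judgement, apply Lemma~\ref{lem:normal} to both sides and use the monotonicity of $\hat{G}$ or $G$.
\qed
\end{proof}

\begin{mycorollary}[principal types]
From a closed simply typed computation $M$ one can compute a closed type $P$ without $\omega$ such that $\Phi \mid \emptyset \vdash M : C$ is derivable if and only if $\Phi \vdash P <: C$ is.
\end{mycorollary}
\begin{proof}
Let $P = \forall n.\, \big(G(\fin{M})[n/\omega]\big)$.
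The proofs of Lemmas~\ref{lem:mono} and~\ref{lem:generic} do not use the hypothesis $v \le \omega$, so they also work with $n$ in place of $\omega$.
Thus $M : P$ by $\forall$I, and $P <: C$ implies $M : C$.
Conversely, if $M : C$, then $\Phi \Vdash \fin{M} \in \fin{C}$ by Lemma~\ref{lem:finsound}.
So $P <: G(\fin{M}) <: C$ by $\forall$L and Lemma~\ref{lem:normal}.
\qed
\end{proof}

\section{Completeness}\label{sec:complete}
It remains to show that a valid specification has a true verification condition.

\subsection{Relating Finite and Infinite Models}
Fix a wp-model and a number $N$.
We define relations ${\preceq} \subseteq \fin{\xi} \times \sem{\xi}$.
The relation is equality at $\nat$ and $1$, it is componentwise at $\times$ and $+$, and at $U\kappa$ it is the relation at $\kappa$.
At function types, $c \preceq h$ means that $d \preceq x$ implies $c(d) \preceq h(x)$.
For maps into $\two$, we write $k \preceq k'$ if $d \preceq x$ implies $k(d) \le k'(x)$.
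At $F\sigma$ we put
\[ c \preceq m \quad\text{iff}\quad c(k) \le \wpre(m, k') \text{ whenever } k \preceq k'. \]
By induction, $d' \le d \preceq x \le x'$ implies $d' \preceq x'$, and at computation types $\bot \preceq x$ holds for every $x$.

\begin{mylemma}\label{lem:fund}
If $\bar{d} \preceq \bar{x}$, then $\fin{E}(\bar{d}) \preceq \sem{E}(\bar{x})$.
\end{mylemma}
\begin{proof}
By induction on $E$. Three cases are not immediate.
For $\kw{return}$, if $d \preceq x$ and $k \preceq k'$, then $k(d) \le k'(x) = \wpre(\eta x, k')$.
For $\kw{to}$, after applying both sides to related arguments, we have $c \preceq m$ and $f \preceq f'$ with results in a type $F\tau$.
If $k \preceq k'$, then $(\lambda d. f(d)(k)) \preceq (\lambda x. \wpre(f' x, k'))$.
Hence
\[ c(\lambda d. f(d)(k)) \le \wpre(m, \lambda x. \wpre(f' x, k')) = \wpre(f'^\dagger m, k'). \]
For $\mu$, we have $f \preceq f'$ and a fixed point $x$ of $f'$.
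From $\bot \preceq x$ we get $f^n(\bot) \preceq x$ for all $n$.
The least fixed point of $f$ is one of these iterates, because $\fin{\kappa}$ is finite.
\qed
\end{proof}

\begin{mylemma}\label{lem:ep}
In the continuation model there are monotone maps $\varepsilon : \fin{\xi} \to \sem{\xi}$ and partial maps $\pi$ from $\sem{\xi}$ to $\fin{\xi}$, total at computation types, such that
\begin{enumerate}
\item $d \preceq \varepsilon d$;
\item if $d \preceq x$, then $\pi x$ is defined and $d \le \pi x$;
\item if $\theta(\omega) = N$, then $\varepsilon$ maps $\fin{D}_\theta$ into $\sem{D}_\theta$, and $\pi$ maps $\sem{D}_\theta$ into $\fin{D}_\theta$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Regard $\two$ as an auxiliary computation type, on which $\preceq$ is $\le$ and $\varepsilon$, $\pi$ are identities.
In both models, $F\sigma$ is then $U(\sigma \to \two) \to \two$ and $FA$ is $U(A \to \{0\}) \to \{0\}$.
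So $F$ needs no separate treatment.

At $\nat$, let $\varepsilon$ be the inclusion and $\pi$ its partial inverse.
Extend both maps componentwise to $1$, $\times$, $+$ and $U$.
At function types put
\[ \varepsilon(c) = \varepsilon \circ c \circ \pi \quad (\text{$\bot$ where $\pi$ is undefined}), \qquad \pi(h) = \pi \circ h \circ \varepsilon. \]
We prove (1) and (2) by induction on $\xi$. Only function types need an argument.
If $d \preceq x$, then $c(d) \le c(\pi x) \preceq \varepsilon(c(\pi x)) = \varepsilon(c)(x)$, which proves (1).
If $c \preceq h$, then $c(d) \preceq h(\varepsilon d)$, so $c(d) \le \pi(h)(d)$, which proves (2).

We prove (3) by induction on $D$.
It is clear for $\{ v \mid p \}$, $\{0\}$, $1$, $\times$, $+$ and $U$.
It passes to unions and intersections because $\varepsilon$ and $\pi$ do not depend on the quantified ghost.
For $A \to C$, compose the inclusions for $A$ and $C$, and use $\bot \in \sem{C}_\theta$ where $\pi$ is undefined.
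\qed
\end{proof}

\subsection{The Completeness Theorem}
\begin{mytheorem}[Completeness]\label{thm:main}
For every specification $J$, the following are equivalent.
\begin{enumerate}
\item $J$ is derivable.
\item $J$ is valid in every model.
\item $J$ is valid in the continuation model.
\item $J$ holds in every finite model, that is, $\VC(J)$ is true.
\end{enumerate}
\end{mytheorem}
\begin{proof}
Theorem~\ref{thm:sound} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Theorem~\ref{thm:vc} gives (4)$\Rightarrow$(1).
For (3)$\Rightarrow$(4), let $\theta \models \Phi$ and $N = \theta(\omega)$.
Suppose that $J$ is $\Phi \mid \Gamma \vdash M : C$, and let $\bar{d} \in \fin{\Gamma}_\theta$.
By Lemma~\ref{lem:ep} we have $\bar{d} \preceq \varepsilon \bar{d} \in \sem{\Gamma}_\theta$.
So $x = \sem{M}(\varepsilon \bar{d})$ lies in $\sem{C}_\theta$, and $\fin{M}(\bar{d}) \preceq x$ by Lemma~\ref{lem:fund}.
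By Lemma~\ref{lem:ep} again, $\fin{M}(\bar{d}) \le \pi x \in \fin{C}_\theta$, and $\fin{C}_\theta$ is a down-set.
If $J$ is $\Phi \vdash C <: C'$ and $c \in \fin{C}_\theta$, then in the same way $c \le \pi \varepsilon c \in \fin{C'}_\theta$.
\qed
\end{proof}

So no further rule that is sound for the continuation model can derive a new specification.
The bound, on the other hand, is needed.

\begin{myproposition}
The specification~\eqref{eq:example} is derivable, but it is not derivable if $v \le \omega$ is removed from \textsc{Base}.
\end{myproposition}
\begin{proof}
By \textsc{Base} we have $x : U F \{ v \mid v \le \omega \}$, so we can apply $\forall$L with $\omega$.
Without the hypothesis $v \le \omega$, every subtyping rule is an inclusion.
The rules are then sound for the variant of the continuation model that uses all monotone maps, as in Lemma~\ref{lem:approx} with constant sequences.
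(The rule for $\mu$ cannot occur in a derivation of~\eqref{eq:example}.)
In that variant, let $f(m) = \bot$ if $m \in \dot{K}\{ 0, \dots, n \}$ for some $n$, and $f(m) = \top$ otherwise.
This map is monotone and lies in its declared type.
The element $x = \lambda k. \sup_n k(n)$ lies in $\dot{K}\mathbb{N}$ but in no $\dot{K}\{ 0, \dots, n \}$.
So $f(x) = \top \notin \sem{F1}$.
\qed
\end{proof}

\subsection{Completeness for a Fixed Effect}\label{sec:single}
A system that is sound for all models cannot be complete for each of them at all types.
For instance, running a thunk twice gives equal results in a deterministic model, but not in the nondeterministic one.
We show that the difference disappears when the interface of the program is first-order.

Fix a wp-model.
For ground types $\alpha$ and $\alpha'$, call $op : \sem{\alpha} \to T\sem{\alpha'}$ an \emph{arithmetical operation} if $\wpre(op(x), \chi_Z) = 0$ is an arithmetical relation between $x \in \sem{\alpha}$ and finite sets $Z \subseteq \sem{\alpha'}$.
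Examples are computable functions and tests, failure, and nondeterministic choice of a number.
We define $\mathrm{ty}(op)$ to be
\begin{multline*}
 U\, \forall x[x \in \sem{\alpha}].\ \forall Z[Z \subseteq \sem{\alpha'} \land \wpre(op(x), \chi_Z) = 0]. \\
 G_\alpha(x) \to F\, \exists y[y \in \sem{\alpha'} \setminus Z]. G_{\alpha'}(y).
\end{multline*}
At ground types, $G(x)$ does not mention $\omega$ and denotes $\{ x \}$.

\begin{mytheorem}
Let $\Delta$ declare variables of types $\mathrm{ty}(op_1), \dots, \mathrm{ty}(op_n)$ for arithmetical operations of a wp-model.
Let $\Gamma$ and $B$ have ground underlying types.
Then a specification $\Phi \mid \Delta, \Gamma \vdash M : FB$ is derivable if and only if $\sem{M}(\overline{op}, \gamma) \in \dot{T}\sem{B}_\theta$ in that model for all $\theta \models \Phi$ and $\gamma \in \sem{\Gamma}_\theta$.
\end{mytheorem}
\begin{proof}
If $k$ vanishes outside $Z$, then $k \le \chi_Z$.
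Hence $op \in \sem{\mathrm{ty}(op)}$, and ``only if'' follows from soundness.

For the converse we check the verification condition.
At a ground type $\alpha$, the relation $\preceq$ is equality and $\fin{A}_\theta = \sem{A}_\theta \cap \fin{\alpha}$.
We claim that $c \preceq op$ for every $c \in \fin{\mathrm{ty}(op)}$.
Let $x \in \fin{\alpha}$, $k \preceq k'$ and $\wpre(op(x), k') = 0$, and put $Z = k^{-1}(1)$.
Then $\chi_Z \le k'$, so $Z$ satisfies the guard in $\mathrm{ty}(op)$.
As $k$ vanishes outside $Z$, we get $c(x)(k) = 0$, which proves the claim.

Now let $\theta \models \Phi$, $\bar{c} \in \fin{\Delta}_\theta$ and $\gamma \in \fin{\Gamma}_\theta$, and let $k$ vanish on $\fin{B}_\theta$.
Its extension $k'$ by $0$ vanishes on $\sem{B}_\theta$, and $k \preceq k'$.
By Lemma~\ref{lem:fund}, $\fin{M}(\bar{c}, \gamma)(k) \le \wpre(\sem{M}(\overline{op}, \gamma), k') = 0$.
Thus $\fin{M}(\bar{c}, \gamma) \in \fin{FB}_\theta$.
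\qed
\end{proof}

For plain types of any order, ordinary nondeterminism already provides all counterexamples.

\begin{mytheorem}\label{thm:hoare}
A specification whose types are plain is derivable if and only if it is valid in the nondeterministic model.
\end{mytheorem}
\begin{proof}
One direction is soundness.
For the other, fix $\theta$ and $N = \theta(\omega)$.
Each $\sem{\kappa}$ has a top element, and $c \preceq \top$ for every $c$, since $\wpre(\mathsf{fail}, k') = 1$.
We prove the following by induction on plain types.
\begin{enumerate}
\item[(a)] $\sem{A}$ is closed, and $\sem{C} = {\downarrow} t_C$ for some $t_C$.
\item[(b)] If $d \in \fin{D}$, then $d \preceq x$ for some $x \in \sem{D}$. For $D = C$ we can then take $x = t_C$.
\item[(c)] If $d \preceq x \in \sem{D}$, then $d \in \fin{D}$.
\end{enumerate}
The value type formers are immediate. For dependent sums we use that $\mathbb{N}$ is discrete.

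For $FA$, take $t_{FA} = \sem{A}$, as in Example~\ref{ex:hoare}.
If $k \preceq k'$ and $k'$ vanishes on $\sem{A}$, then $k$ vanishes on $\fin{A}$ by (b) for $A$. This gives (b).
For (c), let $c \preceq S \subseteq \sem{A}$, and let $k$ vanish on $\fin{A}$.
Let $k'$ be the characteristic function of the complement of $\sem{A}$.
It is continuous by (a), and $k \preceq k'$ by (c) for $A$.
So $c(k) \le \wpre(S, k') = 0$.

For $A \to C$, let $t(x) = t_C$ if $x \in \sem{A}$ and $t(x) = \top$ otherwise.
This map is continuous, and $\sem{A \to C} = {\downarrow} t$.
For (b), let $c \in \fin{A \to C}$ and $d \preceq x$.
If $x \in \sem{A}$, then $d \in \fin{A}$, so $c(d) \in \fin{C}$ and $c(d) \preceq t_C$.
Otherwise $c(d) \preceq \top$.
For (c), let $c \preceq h \in \sem{A \to C}$ and $d \in \fin{A}$.
Choose $x \in \sem{A}$ with $d \preceq x$.
Then $c(d) \preceq h(x) \in \sem{C}$, so $c(d) \in \fin{C}$.
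Dependent products are treated in the same way, with $t_C$ depending on the number $x$.

Now let $\Phi \mid \Gamma \vdash M : C$ be valid, $\theta \models \Phi$ and $\bar{d} \in \fin{\Gamma}$.
Choose $\bar{x} \in \sem{\Gamma}$ by (b).
Then $\fin{M}(\bar{d}) \preceq \sem{M}(\bar{x}) \in \sem{C}$, so $\fin{M}(\bar{d}) \in \fin{C}$ by (c).
For subtyping, (b) and (c) give $\fin{C} \subseteq \fin{C'}$ directly.
We conclude by Theorem~\ref{thm:vc}.
\qed
\end{proof}

\section{Quantitative Refinement Types}\label{sec:quant}
Expected costs and weakest pre-expectations of higher-order programs can be computed by a CPS translation into a pure language with answer type $[0, \infty]$~\cite{avanzini,kura23}.
Kura and Unno~\cite{kuraunno} verify the translated terms with a sound refinement type system.
We now give a complete system for upper bounds in this setting.
The new difficulty is that $[0, \infty]$ is not algebraic, so answers can only be rounded with some loss.

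\subsection{Type System}
Let $\Omega$ be a continuous lattice with way-below relation $\ll$.
We assume a basis $\beta_0, \beta_1, \dots$, closed under finite joins, on which $\le$ and $\ll$ are arithmetical.
In formulas we represent a basis element by its least index.
The main example is $[0, \infty]$ with the nonnegative rationals.
Let $\Omega_N$ be the finite lattice of joins of subsets of $\{ \beta_0, \dots, \beta_N \}$, and put
\[ \rho_N(r) = \textstyle\bigvee \{ b \in \Omega_N \mid b \ll r \}. \]
The maps $\rho_N : \Omega \to \Omega_N$ are continuous, because each set $\{ r \mid b \ll r \}$ is Scott-open.
They increase with $N$, and their supremum is the identity.

\paragraph{Syntax.}
We remove $F$, $\kw{return}$ and $\kw{to}$, and add a computation type $R$ of answers.
A \emph{bound} $s$ is an expression $\inf \{ \beta_i \mid q \}$, where $q$ is a formula and $i$ is bound.
Bounds include terms for basis elements, and they are closed under $\inf_{g[p]}$.
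For a basis element $b$, the relation $b \le s$ is a formula.
So is $b \ll s$, since by interpolation it means $b \ll b' \le s$ for some basis element $b'$.
We add refinement types $R[s]$ and two rules.
\begin{mathpar}
\inferrule*[right=Ans]{\Phi \Vdash \rho_\omega(s) \le s'}{\Phi \vdash R[s] <: R[s']}
\and
\inferrule*[right=Inf]{ }{\Phi \vdash \forall g[p]. R[s] <: R[\textstyle\inf_{g[p]} s]}
\end{mathpar}
Thus $\omega$ now bounds the precision of answers as well as the size of integers.

\paragraph{Semantics.}
We put $\sem{R} = \Omega$ and $\sem{R[s]}_\theta = \{ r \mid r \le s \}$, which is admissible.
The other clauses, and the definitions of specifications and validity, are unchanged.

\subsection{Soundness and Completeness}
\begin{mytheorem}\label{thm:quant}
A specification of the quantitative system is derivable if and only if it is valid.
\end{mytheorem}
\begin{proof}
For soundness we extend Lemma~\ref{lem:approx}.
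The rule \textsc{Inf} is an inclusion, and for \textsc{Ans} we use the approximation $(\rho_N)$ of the identity.

For completeness, put $\fin{R} = \Omega_N$, $\fin{R[s]} = \{ b \in \Omega_N \mid b \le s \}$ and $G_R(b) = R[b]$.
Lemma~\ref{lem:generic} has no new case, and Lemmas~\ref{lem:mono}--\ref{lem:normal} have one each.
\begin{itemize}
\item In Lemma~\ref{lem:mono}, $b \le b'$ implies $\rho_N(b) \le b'$, so \textsc{Ans} applies.
\item In Lemma~\ref{lem:meet}, $\rho_N(\inf_{g[p]} c)$ is a lower bound in $\Omega_N$ of the values of $c$. So it lies below $c^*$, and \textsc{Inf} and \textsc{Ans} apply.
\item In Lemma~\ref{lem:normal}, $b = \max \fin{R[s]}$ satisfies $\rho_N(s) \le b \le s$, so $R[s] \equiv R[b]$ by \textsc{Ans}.
\end{itemize}

To account for rounding, we define monotone maps $\delta : \fin{\xi} \to \fin{\xi}$.
Let $\delta$ be the identity at $\nat$ and $1$, and $\rho_N$ at $R$.
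Extend it componentwise to $\times$, $+$ and $U$, and put $\delta(c) = \delta \circ c \circ \delta$ at function types.
We claim that
\begin{equation}\label{eq:delta}
 \Phi \Vdash d \in \fin{\xi} \quad\text{implies}\quad \Phi \vdash G(d) <: G(\delta d).
\end{equation}
At $R$ this is \textsc{Ans}, and value types are treated as in Lemma~\ref{lem:mono}.
At function types, assume $d \in \fin{\sigma}$.
By $\forall$L and the induction hypothesis,
\[ G(c) <: G(\delta d) \to G(c(\delta d)) <: G(d) \to G(\delta(c(\delta d))). \]

At $R$, let $\preceq$ be $\le$, let $\varepsilon$ be the inclusion, and let $\pi = \rho_N$.
Extend these to all types as before.
Lemma~\ref{lem:fund} holds unchanged.
Part (3) of Lemma~\ref{lem:ep} holds too, since $\rho_N(r) \le r$.
Parts (1) and (2) become
\begin{equation}\label{eq:lossy}
 \delta d \preceq \varepsilon d, \qquad d \preceq x \ \text{ implies that $\pi x$ is defined and }\ \delta d \le \pi x.
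\end{equation}
At $R$ these follow from $\rho_N(b) \le b$ and the monotonicity of $\rho_N$.
At function types, if $d \preceq x$, then $\delta(c(\delta d)) \le \delta(c(\pi x)) \preceq \varepsilon(c)(x)$.
If $c \preceq h$, then $c(\delta d) \preceq h(\varepsilon d)$, so $\delta(c(\delta d)) \le \pi(h)(d)$.
The other cases are immediate.

Now let $\Phi \mid \Gamma \vdash M : C$ be valid, $\theta \models \Phi$ and $\bar{d} \in \fin{\Gamma}_\theta$.
By~\eqref{eq:lossy} and Lemma~\ref{lem:fund}, $\fin{M}(\delta \bar{d}) \preceq \sem{M}(\varepsilon \bar{d}) \in \sem{C}_\theta$.
Applying $\pi$ and~\eqref{eq:lossy}, we get $\delta(\fin{M}(\delta \bar{d})) \in \fin{C}_\theta$.
This is a true statement of arithmetic, so derivations may use it.
As in Theorem~\ref{thm:vc}, assume $\bar{d} \in \fin{\Gamma}$ and $x_i : G(d_i)$.
By~\eqref{eq:delta} we may weaken the latter to $x_i : G(\delta d_i)$.
Lemma~\ref{lem:generic}, \eqref{eq:delta} and Lemma~\ref{lem:normal} then give
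\[ M : G(\fin{M}(\delta \bar{d})) <: G(\delta(\fin{M}(\delta \bar{d}))) <: C. \]
For a valid $\Phi \vdash C <: C'$, put $c = \max \fin{C}$.
Then $\delta \delta c \le \pi \varepsilon c \in \fin{C'}$, so $C <: G(c) <: G(\delta \delta c) <: C'$.
\qed
\end{proof}

We apply this to $\Omega = [0, \infty]$.
Call a function $u : \mathbb{N}^l \to \Omega$ \emph{arithmetical} if the relation $u(\bar{x}) \le \beta_j$ is.
Every element of $\Omega$ is an infimum of rationals, so $u(\bar{x})$ is then a bound.
We consider two kinds of \emph{primitives}.
\begin{itemize}
\item A continuous $f : \mathbb{N}^l \times \Omega^n \to \Omega$ for which $(\bar{x}, \bar{a}) \mapsto f(\bar{x}, \beta_{a_1}, \dots, \beta_{a_n})$ is arithmetical.
Its type takes, for all $\bar{x}$ and $\bar{a}$, arguments $\nat(x_i)$ and $U R[\beta_{a_j}]$ to $R[f(\bar{x}, \beta_{a_1}, \dots, \beta_{a_n})]$.
Examples are sums, rational convex combinations, maxima and minima.
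\item The CPS form $\lambda x. \lambda k. k(o(x))$ of an arithmetical function $o : \sem{\alpha} \to \sem{\alpha'}$ between ground types.
Its type is
\[ U\, \forall x[x \in \sem{\alpha}]. \forall a.\ G(x) \to U(G(o(x)) \to R[\beta_a]) \to R[\beta_a]. \]
\end{itemize}

\begin{mycorollary}
Let $M : R$ be a term whose free variables are $x_1, \dots, x_l : \nat$ and primitives, and let $\Delta$ declare the primitives with their types.
For arithmetical $u$, we have $\sem{M}(\bar{n}) \le u(\bar{n})$ for all $\bar{n}$ if and only if $\top \mid \Delta, \bar{x} : \nat(\bar{g}) \vdash M : R[u(\bar{g})]$ is derivable.
\end{mycorollary}
\begin{proof}
Each primitive lies in its type, and it is the greatest element that does.
For the first kind, any other element lies below $f$ at rational arguments, and hence everywhere by continuity.
For the second kind, any other element $h$ has $h(x)(k) \le \beta_a$ whenever $k(o(x)) \le \beta_a$, so $h(x)(k) \le k(o(x))$.
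As $\sem{M}$ is monotone, the inequality holds for the primitives if and only if the specification is valid.
\qed
\end{proof}

Consider a recursive higher-order program over the natural numbers with arithmetical basic operations, unit costs and probabilistic choice with rational weights.
The translations of~\cite{avanzini,kura23} turn it into such a term $M$, which denotes its expected cost or its weakest pre-expectation for an arithmetical post-expectation.
Hence every true arithmetical upper bound on these quantities is derivable.

\section{Related Work}\label{sec:related}
\paragraph{Relative completeness.}
Unno, Terauchi and Kobayashi~\cite{utk} showed that ordinary dependent refinement types are incomplete for the safety of higher-order programs.
They restored completeness with extra integer parameters that encode closures, following work on Hoare logic for procedure parameters~\cite{gch}.
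Unno, Satake and Terauchi~\cite{ust} gave a relatively complete system for nondeterministic programs, whose formulas refer to codes of function values.
It also covers termination and non-safety, which we do not.
Both results concern one operational semantics.
Theorem~\ref{thm:main} concerns a class of denotational models, and its formulas never mention program functions.

Cathcart Burn, Ong and Ramsay~\cite{burn} gave a sound but incomplete system for higher-order Horn clauses, in which types are upper bounds.
Katsura et al.~\cite{katsura} strengthened its subtyping and proved a relative completeness result for that two-valued logic.
Dal Lago and Gaboardi~\cite{dallago} proved relative completeness of linear dependent types for terminating programs.
Sato, Asada and Kobayashi~\cite{sato} reduce refinement type checking to assertion checking by means of nondeterministic generators.
The elements $t_C$ in Theorem~\ref{thm:hoare} are semantic versions of those generators.
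Batz et al.~\cite{batz} obtained relative completeness for first-order imperative probabilistic programs.
Theorem~\ref{thm:vc} is a higher-order counterpart of the analysis of Hoare logic over $\PA$ by Bergstra and Tucker~\cite{bergstra}.

\paragraph{Ghosts, finite models and continuity.}
Quantifiers over indices are standard~\cite{xi,tondwalkar,economou}.
Describing finite elements by types is the idea of Abramsky's domain logic~\cite{abramsky}.
It also underlies the use of finite models and intersection types in higher-order model checking~\cite{aehlig,kobayashi}.
Our generic types replace the intersections and unions of those systems by ghost quantifiers, so that one finite derivation serves all sizes of the data domain.
Riba and Donadille~\cite{riba} give a finitary extension of domain logic that is complete for Scott-open properties of pure programs.
It has distributivity laws like ours, and continuity axioms that move quantifiers across function types.
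The ghost $\omega$ resembles a prophecy variable~\cite{abadi} and the global bound of time receipts~\cite{mevel}.
We do not know of an earlier use of such a bound to obtain completeness.

\paragraph{Semantics of refinement types.}
Our models specialize the construction of~\cite{kura21}, which left concrete models with recursion open.
Kura and Unno~\cite{kuraunno} handle fixed points by requiring admissibility, as we do, and Kura et al.~\cite{kgsu} extend the semantics to dependent effects.
These papers prove soundness.
The system of~\cite{kuraunno} also allows continuous distributions, and predicates on answers other than upper bounds.
Both are outside \S\ref{sec:quant}.

\section{Conclusion and Future Work}
We proved that first-order refinement types, with ghost quantifiers and a ghost bound on integers, derive exactly the specifications that hold in all admissible liftings of monads on cpos.
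The proof reduces every judgement to one sentence about finite models.
It works over any extension of Peano arithmetic, and over true arithmetic it extends to upper bounds in continuous lattices.

The restriction to partial correctness cannot simply be dropped.
Termination of a program on every total argument $\mathbb{N} \to \mathbb{N}$ is $\Pi^1_1$-complete, whereas derivability from true arithmetic in an effective system is hyperarithmetical.
We have not treated dependent underlying types, recursive types or continuous distributions, and we leave these open.
Our derivations use very large ghost values, so they do not give a practical inference algorithm.
The rule \textsc{Base}, however, adds only one inequality to each constraint, and it would be interesting to see what existing type checkers gain from it.

\begin{thebibliography}{99}
\bibitem{abadi} Abadi, M., Lamport, L.: The existence of refinement mappings. Theor. Comput. Sci. \textbf{82}(2) (1991)
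\bibitem{abramsky} Abramsky, S.: Domain theory in logical form. Ann. Pure Appl. Logic \textbf{51} (1991)
\bibitem{aehlig} Aehlig, K.: A finite semantics of simply-typed lambda terms for infinite runs of automata. Log. Methods Comput. Sci. \textbf{3}(3) (2007)
\bibitem{aguirre} Aguirre, A., Katsumata, S.: Weakest preconditions in fibrations. In: MFPS (2020)
\bibitem{avanzini} Avanzini, M., Barthe, G., Dal Lago, U.: On continuation-passing transformations and expected cost analysis. Proc. ACM Program. Lang. \textbf{5}(ICFP) (2021)
\bibitem{batz} Batz, K., Kaminski, B.L., Katoen, J.P., Matheja, C.: Relatively complete verification of probabilistic programs. Proc. ACM Program. Lang. \textbf{5}(POPL) (2021)
\bibitem{bergstra} Bergstra, J.A., Tucker, J.V.: Hoare's logic and Peano's arithmetic. Theor. Comput. Sci. \textbf{22} (1983)
\bibitem{burn} Cathcart Burn, T., Ong, C.H.L., Ramsay, S.J.: Higher-order constrained Horn clauses and refinement types. arXiv:1705.06216 (2017)
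\bibitem{cook} Cook, S.A.: Soundness and completeness of an axiom system for program verification. SIAM J. Comput. \textbf{7}(1) (1978)
\bibitem{dallago} Dal Lago, U., Gaboardi, M.: Linear dependent types and relative completeness. In: LICS (2011)
\bibitem{economou} Economou, D.J., Krishnaswami, N., Dunfield, J.: Focusing on refinement typing. arXiv:2209.13000 (2022)
\bibitem{flanagan} Flanagan, C.: Hybrid type checking. In: POPL (2006)
\bibitem{gch} German, S.M., Clarke, E.M., Halpern, J.Y.: Reasoning about procedures as parameters in the language L4. Inf. Comput. \textbf{83}(3) (1989)
\bibitem{katsura} Katsura, H., Iwayama, N., Kobayashi, N., Tsukada, T.: A new refinement type system for automated $\nu\mathrm{HFL}_{\mathbb{Z}}$ validity checking. In: APLAS (2020)
\bibitem{kaye} Kaye, R., Wong, T.L.: On interpretations of arithmetic and set theory. Notre Dame J. Formal Logic \textbf{48}(4) (2007)
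\bibitem{kobayashi} Kobayashi, N.: Types and higher-order recursion schemes for verification of higher-order programs. In: POPL (2009)
\bibitem{kura21} Kura, S.: A general semantic construction of dependent refinement type systems, categorically. In: FoSSaCS (2021). arXiv:2010.08280
\bibitem{kura23} Kura, S.: Higher-order weakest precondition transformers via a CPS transformation. arXiv:2301.09997 (2023)
\bibitem{kgsu} Kura, S., Gaboardi, M., Sekiyama, T., Unno, H.: A category-theoretic framework for dependent effect systems. arXiv:2601.14846 (2026)
\bibitem{kuraunno} Kura, S., Unno, H.: Automated verification of higher-order probabilistic programs via a dependent refinement type system. Proc. ACM Program. Lang. \textbf{8}(ICFP) (2024)
\bibitem{levy} Levy, P.B.: Call-by-push-value: A subsuming paradigm. In: TLCA (1999)
\bibitem{mevel} M\'evel, G., Jourdan, J.H., Pottier, F.: Time credits and time receipts in Iris. In: ESOP (2019)
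\bibitem{riba} Riba, C., Donadille, A.: A complete finitary refinement type system for Scott-open properties. In: FSCD (2026). arXiv:2601.23082
\bibitem{rondon} Rondon, P.M., Kawaguchi, M., Jhala, R.: Liquid types. In: PLDI (2008)
\bibitem{sato} Sato, R., Asada, K., Kobayashi, N.: Refinement type checking via assertion checking. J. Inf. Process. \textbf{23}(6) (2015)
\bibitem{tondwalkar} Tondwalkar, A., Kolosick, M., Jhala, R.: Refinements of futures past: Higher-order specification with implicit refinement types. In: ECOOP (2021)
\bibitem{ust} Unno, H., Satake, Y., Terauchi, T.: Relatively complete refinement type system for verification of higher-order non-deterministic programs. Proc. ACM Program. Lang. \textbf{2}(POPL) (2018)
\bibitem{utk} Unno, H., Terauchi, T., Kobayashi, N.: Automating relatively complete verification of higher-order functional programs. In: POPL (2013)
\bibitem{xi} Xi, H., Pfenning, F.: Dependent types in practical programming. In: POPL (1999)
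\end{thebibliography}

\end{document}
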